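\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The greatest prime factor of $ab+1$]{A short proof of Fouvry's theorem on the greatest prime factor of $ab+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and effective proof of Fouvry's lower bound for the greatest prime factor of the integers $ab+1$, where $a$ and $b$ run over two dense sets. Apart from elementary prime number theory, it uses only Brun's sieve and Weil's bound for Kloosterman sums.
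\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge 2$ be an integer and let $\cA$ and $\cB$ be two non-empty subsets of $\{1,\dots,N\}$, with cardinalities $A$ and $B$. We denote by
$$
\varGamma^+(\cA,\cB,N)
$$
the largest prime dividing at least one of the integers $ab+1$ with $a\in\cA$ and $b\in\cB$. S\'ark\"ozy and Stewart \cite[Conjecture 1]{SaSt} conjectured that $\varGamma^+(\cA,\cB,N)\gg_\epsilon N^2$ when $A,B>\epsilon N$. For sufficiently dense sets, Stewart \cite{St} obtained lower bounds of the shape $N^{1+\theta}$, with $\theta$ close to $(\min(A,B)/N)^2$ as long as this is less than $1/3$. Matom\"aki \cite{Ma} obtained $\theta=A/(9N)$. Fouvry then reached an exponent which tends to $2$ as the density of $\cA$ tends to $1$.

\begin{theorema}\label{thmA} (See \cite[Theorem 3]{Fo}.)
To each $0<\delta<1$ one can attach a function $\varpi_\delta(N)$, tending to $0$ as $N\to\infty$, such that
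$$
\varGamma^+(\cA,\cB,N)\ge N^{1+(A/N)(1-\varpi_\delta(N))}
$$
whenever $N\ge 2$ and $A\ge B\ge N/(\log N)^\delta$.
\end{theorema}

Our purpose is to give a simple proof of this theorem, in the following more precise form.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $0<\delta<1$ and $N\ge N_0(\delta)$. If $A,B\ge N/(\log N)^\delta$, then
$$
\varGamma^+(\cA,\cB,N)\ge N^{1+(A/N)(1-\varpi_\delta(N))},
\quad\text{with}\quad
\varpi_\delta(N)=\frac{c_0\log\log N}{(\log N)^{(1-\delta)/2}}.
$$
Both $c_0$ and $N_0(\delta)$ are effectively computable.
\end{theorem}

Theorem \ref{thmA} follows on putting $\varpi_\delta(N)=N+1$ for $N<N_0(\delta)$, since the exponent is then at most $0$. The function $\varpi_\delta$ of \cite{Fo} is ineffective, because it depends on the Siegel--Walfisz Theorem.

\subsection{The two approaches}
Tchebychev's method reduces the problem to an upper bound for the sum of
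\begin{equation}\label{deff}
f(n):=\sum_{\substack{N<p\le P\\ p\mid n}}\log p
\end{equation}
over the integers $n=ab+1$, with $b\in\cB$ and $a\le N$ unrestricted. The modulus $b$ is about $\sqrt n$, just outside the range of the large sieve. Fouvry writes $n=pm$ and decomposes the prime $p$ by Heath-Brown's identity. He then adapts the whole case analysis of Bombieri, Friedlander and Iwaniec \cite{BFI} to the presence of $m$, which requires a series of deep estimates for convolutions in arithmetic progressions. The outcome is \cite[Theorem 4]{Fo}.

We neither use nor reprove that result, and we leave $p$ untouched. The point is that $f(\ell n)=f(n)$ for every small prime $\ell$. Most integers $ab+1$ have such a factor, and the exceptions are rare enough to be discarded because $\delta<1$. Extracting $\ell$ gives a single type of bilinear form, from which $f$ disappears after the Cauchy--Schwarz inequality. A second application of this inequality leads to ordinary Kloosterman sums.

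\subsection{Origin of the ideas}
The reduction in \S\ref{proofmain} is that of \cite{SaSt}, \cite{St} and \cite{Fo}, and is reproved for completeness. The extraction of a small prime goes back to Daboussi and K\'atai \cite{Ka}. Green \cite{Gr} implemented it with Ramar\'e's identity to study multiplicative functions in progressions to large prime moduli, and \S\ref{prooflarge} follows his scheme. His work was extended by Granville and Shao \cite{GrSh} and by Fouvry and Radziwi\l\l{} \cite{FoRa}. These three papers are the closest to ours. They go well beyond the square root, but rest on the bounds for Kloosterman fractions of \cite{DFI} and \cite{BeCh}. Small prime factors are also extracted, for much harder problems on shifted primes, in the recent preprints \cite{OA} and \cite{Hu}, which we do not use.

The comparison of a modulus with its smooth part is borrowed from \cite{GrSh}. See \cite{Dr} for another way to keep the Siegel--Walfisz condition out of the dispersion method. The combination of Linnik's dispersion method, a second Cauchy--Schwarz inequality and Weil's bound originates with Fouvry and Iwaniec \cite{FoIw}.

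What we add is the application of this circle of ideas to \eqref{deff}, and a direct proof of the required bilinear estimate (Proposition \ref{bilinear}). Two features keep that proof short. The main terms of the dispersion are handled by a sign condition, and the natural cut-off $n\le Nb$ removes any need for smoothing or separation of variables.

\section{Tools from analytic number theory}

The letters $p$ and $\ell$ always denote primes, $\tau$ is the divisor function and $e(t)=\exp(2\pi i t)$. A bar over an integer denotes its inverse to the relevant modulus. We put
$$
\LL=\log N
$$
and suppose that $N$ is large. All implied constants are absolute and effective. We freely use the estimates of Tchebychev and Mertens, the divisor bound, and $\sum_{n\le x}\tau(n)^2\ll x(\log 2x)^3$.

\subsection{Two classical results}
The first is Brun's upper bound sieve.

\begin{lemma}\label{brun} (See \cite[Theorem 2.2]{HaRi}.)
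Let $\mathcal Q$ be a set of primes $\le N$, and choose one residue class modulo each $\ell\in\mathcal Q$. The number of integers $0\le a<N$ lying in none of these classes is $\ll N\prod_{\ell\in\mathcal Q}(1-1/\ell)$.
\end{lemma}

The second is Weil's bound.

\begin{lemma}\label{weil} (See \cite[Corollary 11.12]{IwKo}.)
For all integers $h$, $k$ and $Q\ge1$, we have
$$
\Bigl|\sum_{\substack{c\bmod Q\\ (c,Q)=1}}e\Bigl(\frac{h\overline c+kc}{Q}\Bigr)\Bigr|\le \tau(Q)\,(h,k,Q)^{1/2}Q^{1/2}.
$$
\end{lemma}

If $I$ is a set of $H$ consecutive integers, the orthogonality of additive characters gives
\begin{equation}\label{fourier}
\bigl|\{a\in I\,;\ a\equiv x\bmod Q\}\bigr|=\frac HQ+\sum_{\substack{-Q/2<k\le Q/2\\ k\ne0}}\gamma(k)\,e\Bigl(\frac{kx}{Q}\Bigr),
\end{equation}
where $\gamma(k)=Q^{-1}\sum_{a\in I}e(-ka/Q)$ satisfies $|\gamma(k)|\le\min(H/Q,1/|k|)$. Together with Lemma \ref{weil}, this shows that for $H\le Q$ we have
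\begin{equation}\label{incomplete}
\sum_{\substack{c\in I\\ (c,Q)=1}}e\Bigl(\frac{h\overline c}{Q}\Bigr)\ll\tau(Q)\,(h,Q)^{1/2}Q^{1/2}\log 2Q.
\end{equation}

\subsection{The large prime factors}
In place of \cite[Theorem 4]{Fo} we shall prove, in \S\ref{prooflarge}, the following inequality.

\begin{theorem}\label{large}
Let $\LL^{-1/2}\le\eta\le(2\log\LL)^{-1}$. There is a set $\cE$ of $O(N/\LL)$ integers such that, for every $\cB\subset\{1,\dots,N\}\setminus\cE$ and every $P$ with $N\le P\le N^{2-2\eta\log\LL}$, the function \eqref{deff} satisfies
$$
\sum_{b\in\cB}\ \sum_{1\le a\le N}f(ab+1)\le BN\log\frac PN+O\Bigl(BN\,\frac{\log\LL}{\eta}+\frac{N^2}{\LL}\Bigr).
$$
\end{theorem}

\section{Analytic preparation}

\subsection{The small part of a modulus}
Let $2\le z\le N^{1/20}$ and let $W$ be the least common multiple of the positive integers $\le z$. We write
$$
b^\flat:=(b,W).
$$

\begin{lemma}\label{rankin}
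The number of $b\le N$ such that $b^\flat>z^{\log\LL}$ is $O(N/\LL)$.
\end{lemma}

\begin{proof}
We use Rankin's method with $\sigma=1/\log z$. We have $n^\sigma=\sum_{d\mid n}\xi(d)$, where $\xi$ is multiplicative and $0\le\xi(p^j)=p^{j\sigma}(1-p^{-\sigma})\le 3\sigma\log p$ for $p^j\le z$. Hence
$$
\sum_{b\le N}(b^\flat)^\sigma\le N\sum_{d\mid W}\frac{\xi(d)}d\le N\exp\Bigl(3\sigma\sum_{p^j\le z}\frac{\log p}{p^j}\Bigr)\ll N.
$$
Each $b$ to be counted contributes more than $\LL$ to the left side.
\end{proof}

\subsection{Two simultaneous congruences}\label{two}
Let $2\le L\le z$ and let $\cP$ be the set of primes in $(L,\min(2L,z)]$. Consider a quadruple $(\ell_1,\ell_2,b_1,b_2)$ with $\ell_i\in\cP$, $1\le b_i\le N$ and $\ell_i\nmid b_i$ for $i=1,2$. We attach to it the quantities
$$
X=N\min\Bigl(\frac{b_1}{\ell_1},\frac{b_2}{\ell_2}\Bigr),\qquad
G(d)=\begin{cases}d&\text{if } d\mid\ell_1-\ell_2,\\ 0&\text{otherwise,}\end{cases}
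$$
and, for $d_1\mid b_1$ and $d_2\mid b_2$,
$$
S(d_1,d_2)=\bigl|\{1\le m\le X\,;\ \ell_1m\equiv1\bmod d_1,\ \ell_2m\equiv1\bmod d_2\}\bigr|.
$$
The two congruences are compatible exactly when $(d_1,d_2)\mid\ell_1-\ell_2$, so that
\begin{equation}\label{crt}
S(d_1,d_2)=\frac{X\,G((d_1,d_2))}{d_1d_2}+O(1).
\end{equation}
Let $R(\ell_1,\ell_2,b_1,b_2)$ be the error term in \eqref{crt} when $d_1=b_1$ and $d_2=b_2$.

\begin{proposition}\label{remainder}
We have
$$
\sum_{b_1,b_2\le N}\ \Bigl|\sum_{\substack{\ell_1,\ell_2\in\cP,\ \ell_1\ne\ell_2\\ \ell_1\nmid b_1,\ \ell_2\nmid b_2}}R(\ell_1,\ell_2,b_1,b_2)\Bigr|\ll N^2L^{1/2}.
$$
\end{proposition}

\begin{proof}
The equality $b_1/\ell_1=b_2/\ell_2$ would force $\ell_1\mid b_1$. By symmetry, and at the cost of a factor $2$, we may therefore restrict the inner sum to $b_1/\ell_1<b_2/\ell_2$. Then $X=Nb_1/\ell_1$. Write
$$
g=(b_1,b_2),\qquad b_1=gc,\qquad b_2=gq.
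$$
We have $R=0$ unless $g\mid\ell_1-\ell_2$, and this last condition implies $\ell_1\nmid g$. So, for fixed $g$ and $q$, the pair $\lambda=(\ell_1,\ell_2)$ and the integer $c$ are restricted to the sets
\begin{align*}
\cH&=\{(\ell_1,\ell_2)\in\cP^2\,;\ \ell_1\ne\ell_2,\ \ell_1\equiv\ell_2\bmod g,\ \ell_2\nmid gq\},\\
\cC_\lambda&=\{1\le c<q\ell_1/\ell_2\,;\ (c,\ell_1q)=1\}\subset[1,2q).
\end{align*}

Choose $t$ with $\ell_2t\equiv1\bmod gq$. Then $s=(\ell_1t-1)/g$ is an integer independent of $c$, and
\begin{equation}\label{defs}
g\ell_2s\equiv\ell_1-\ell_2\bmod\ell_1gq.
\end{equation}
The substitution $\ell_1m=1+ab_1$ shows that $S(b_1,b_2)$ counts the integers $0\le a<N$ such that $1+ab_1\equiv\ell_1t\bmod\ell_1b_2$, that is, such that $a\equiv s\overline c\bmod\ell_1q$. The main term in \eqref{crt} equals $N/(\ell_1q)$. Hence \eqref{fourier} gives
$$
R=R_\lambda(c):=\sum_{0<|k|\le Lq}\gamma_\lambda(k)\,e\Bigl(\frac{ks\overline c}{\ell_1q}\Bigr),
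\qquad|\gamma_\lambda(k)|\le\min\Bigl(\rho,\frac1{|k|}\Bigr),
$$
where $\rho=N/(Lq)$ and the coefficients do not depend on $c$. Let $F(c)$ be the sum of $R_\lambda(c)$ over the $\lambda\in\cH$ with $c\in\cC_\lambda$. We claim that
\begin{equation}\label{variance}
\sum_{c<2q}|F(c)|^2\ll NL\qquad(gq\le N).
\end{equation}
This suffices, since by the Cauchy--Schwarz inequality the sum in the proposition is then
$$
\ll\sum_{gq\le N}(qNL)^{1/2}\ll(NL)^{1/2}\sum_{g\ge1}(N/g)^{3/2}\ll N^2L^{1/2}.
$$

To prove \eqref{variance} we expand the square, marking the second set of variables with a dash. We obtain
\begin{equation}\label{expanded}
\sum_{\lambda,\lambda'\in\cH}\ \sum_{k,k'}\gamma_\lambda(k)\overline{\gamma_{\lambda'}(k')}\sum_{c\in\cC_\lambda\cap\,\cC_{\lambda'}}e\Bigl(\frac{h\overline c}Q\Bigr),
\end{equation}
with $Q=\ell_1\ell_1'q$ and $h=ks\ell_1'-k's'\ell_1$. Here $c$ runs over the integers coprime to $Q$ in an interval containing fewer than $2q\le Q$ integers. By \eqref{defs}, we have $g\ell_2\ell_2'h\equiv D\bmod Q$, where
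$$
D:=k\ell_1'\ell_2'(\ell_1-\ell_2)-k'\ell_1\ell_2(\ell_1'-\ell_2').
$$
In particular $(h,Q)\le(D,Q)$.

\smallskip
\noindent$\bullet$ \emph{The terms with $D\ne0$.} Fix $\lambda$ and $\lambda'$. When $|k|\le|k'|$ we have $|D|\le8L^3|k'|\le8N^2$, and for a given $k$ the value of $D$ determines $k'$. The case $|k'|\le|k|$ is symmetric. It follows that
$$
\sum_{\substack{k,k'\\ D\ne0}}\frac{(D,Q)^{1/2}}{|kk'|}\ll L^3\sum_{1\le k\le Lq}\frac1k\sum_{1\le D\le8N^2}\frac{(D,Q)}D\ll L^3\,\tau(Q)\,\LL^2.
$$
We apply \eqref{incomplete}, with $Q\le4L^2N$, and sum over the $O(L^4)$ choices of $\lambda,\lambda'$. These terms contribute $O(L^8N^{3/5})$ to \eqref{expanded}. This is $O(NL)$, because $L\le N^{1/20}$.

\smallskip
\noindent$\bullet$ \emph{The terms with $D=0$.} The equation now reads
$$
\frac{k(\ell_1-\ell_2)}{\ell_1\ell_2}=\frac{k'(\ell_1'-\ell_2')}{\ell_1'\ell_2'}.
$$
Fix $\lambda$ and $k$. Each of $\ell_1,\ell_2$ which does not divide $k$ occurs in the reduced denominator of the left side, so it belongs to $\{\ell_1',\ell_2'\}$. If $j$ of the primes $\ell_1,\ell_2$ divide $k$, there remain $O(L^j)=O((k,\ell_1\ell_2))$ choices for $\lambda'$, and each of them determines $k'$. We bound the sum over $c$ by $2q$, and use the inequality $2|\gamma\gamma'|\le|\gamma|^2+|\gamma'|^2$ and symmetry. The contribution to \eqref{expanded} is
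\begin{align*}
&\ll q\sum_{\lambda\in\cH}\sum_{k\ge1}(k,\ell_1\ell_2)\min\Bigl(\rho,\frac1k\Bigr)^2
\le q\sum_{\lambda\in\cH}\ \sum_{d\mid\ell_1\ell_2}d\sum_{r\ge1}\min\Bigl(\rho,\frac1{dr}\Bigr)^2\\
&\ll qL^2\int_0^\infty\min\Bigl(\rho,\frac1x\Bigr)^2\,dx=2qL^2\rho=2NL.
\end{align*}
This proves \eqref{variance}.
\end{proof}

\subsection{The bilinear form}
For $1\le n\le Nb$ we put
$$
u_b(n)=\mathbf 1_{n\equiv1\bmod b},\qquad
u_b^\flat(n)=\frac{b^\flat}b\,\mathbf 1_{n\equiv1\bmod b^\flat},\qquad
v_b(n)=u_b(n)-u_b^\flat(n),
$$
and we let these three functions vanish for $n>Nb$.

\begin{proposition}\label{bilinear}
Let $L$ and $\cP$ be as in \S\ref{two}, and let $\cB$ be a set of integers $1\le b\le N$ satisfying $b^\flat\le N^{1/2}$. Then
$$
T:=\sum_{m\ge1}\ \Bigl|\sum_{\ell\in\cP}\sum_{b\in\cB}v_b(\ell m)\Bigr|\ll N^2L^{-1/4}\LL^2.
$$
\end{proposition}

\begin{proof}
If $\ell\in\cP$ divides $b$, then it divides $b^\flat$, and $v_b(\ell m)=0$. So we may suppose that $\ell\nmid b$. Only the integers $m\le N^2/L$ contribute, hence
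\begin{equation}\label{cauchy}
T^2\le\frac{N^2}L\sum_{b_1,b_2\in\cB}\ \sum_{\substack{\ell_1,\ell_2\in\cP\\ \ell_1\nmid b_1,\ \ell_2\nmid b_2}}K,
\qquad K:=\sum_{m\ge1}v_{b_1}(\ell_1m)\,v_{b_2}(\ell_2m).
\end{equation}
In the notation of \S\ref{two}, we have
$$
K=S(b_1,b_2)-\frac{b_1^\flat}{b_1}S(b_1^\flat,b_2)-\frac{b_2^\flat}{b_2}S(b_1,b_2^\flat)+\frac{b_1^\flat b_2^\flat}{b_1b_2}S(b_1^\flat,b_2^\flat).
$$
Let $g=(b_1,b_2)$. In each of the last three terms, the greatest common divisor of the two moduli is $g^\flat$. Thus \eqref{crt} gives
\begin{equation}\label{K}
K=S(b_1,b_2)-\frac{X\,G(g^\flat)}{b_1b_2}+O\Bigl(\frac{N^{1/2}}{b_1}+\frac{N^{1/2}}{b_2}\Bigr).
\end{equation}
The error terms add up to $O(L^2N^{3/2}\LL)=O(N^2)$.

When $\ell_1=\ell_2$, we drop the second term of \eqref{K}, which is $\le0$. The integer $n=\ell_1m$ has $O(\LL)$ prime factors, and both $b_1$ and $b_2$ divide $n-1$. So the terms $S(b_1,b_2)$ add up to
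$$
\ll\LL\sum_{2\le n\le N^2}\tau(n-1)^2\ll N^2\LL^4.
$$

When $\ell_1\ne\ell_2$, we have $G(g)\le G(g^\flat)$. Indeed, if $G(g)\ne0$, then $g\le|\ell_1-\ell_2|\le z$, whence $g=g^\flat$. The first two terms of \eqref{K} therefore sum to at most $R(\ell_1,\ell_2,b_1,b_2)$, and Proposition \ref{remainder} bounds their total from above by $O(N^2L^{1/2})$.

Returning to \eqref{cauchy}, we find that $T^2\ll N^4L^{-1}(\LL^4+L^{1/2})$, which is enough.
\end{proof}

\section{Proof of Theorem \ref{large}}\label{prooflarge}

We choose
$$
y=\LL^{16},\qquad z=N^\eta,\qquad V=z^{\log\LL}.
$$
For large $N$, the hypotheses give $y<z\le N^{1/20}$, $\LL^2\le V\le N^{1/2}$ and $P\le N^2/V^2$. We take for $\cE$ the set of $b\le N$ with $b^\flat>V$. By Lemma \ref{rankin} it has $O(N/\LL)$ elements.

Note that $0\le f(n)\le\log n$. The terms with $a=N$ thus contribute $O(B\LL)$, and it remains to bound $\sum_{b\in\cB}\sum_nf(n)u_b(n)$.

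Let $\omega(n)$ be the number of distinct primes of $(y,z]$ dividing $n$, and introduce Ramar\'e's weight
$$
w(n):=\sum_{\substack{y<\ell\le z\\ \ell\mid n}}\frac1{1+\omega(n/\ell)}.
$$
We have $1+\omega(n/\ell)\ge\omega(n)$, with equality unless $\ell^2\mid n$. Hence $0\le w(n)\le1$. Moreover $w(n)=1$, unless $\omega(n)=0$ or $\ell^2\mid n$ for some $\ell\in(y,z]$. From the pointwise inequality
$$
u_b\le u_b^\flat+(1-w)u_b+wv_b
$$
we deduce that
$$
\sum_{b\in\cB}\sum_nf(n)u_b(n)\le\Sigma_1+\Sigma_2+\Sigma_3,
$$
where the three sums correspond to the three terms on the right.

\smallskip
\noindent$\bullet$ \emph{The main term.} Writing $n=pm$, we have
\begin{align*}
\Sigma_1&=\sum_{b\in\cB}\frac{b^\flat}b\sum_{N<p\le P}(\log p)\,\bigl|\{m\le Nb/p\,;\ pm\equiv1\bmod b^\flat\}\bigr|\\
&\le\sum_{b\in\cB}\ \sum_{N<p\le P}(\log p)\Bigl(\frac Np+\frac Vb\Bigr)
\le BN\log\frac PN+O(BN+PV\LL),
\end{align*}
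and $PV\LL\le N^2/\LL$.

\smallskip
\noindent$\bullet$ \emph{The exceptional integers.} Fix $b$. It has $O(\LL)$ prime factors, so $\sum_{\ell\mid b,\,\ell>y}1/\ell\ll1$. By Lemma \ref{brun}, the number of $0\le a<N$ with $\omega(ab+1)=0$ is
$$
\ll N\prod_{\substack{y<\ell\le z\\ \ell\nmid b}}\Bigl(1-\frac1\ell\Bigr)\ll N\,\frac{\log y}{\log z}\ll\frac{N\log\LL}{\eta\LL}.
$$
The number of those for which $\ell^2\mid ab+1$ for some $\ell\in(y,z]$ is at most $\sum_{y<\ell\le z}(N/\ell^2+1)\ll N/\LL$. Since $f(n)\le2\LL$ for $n\le N^2$, we obtain
$$
\Sigma_2\ll BN\eta^{-1}\log\LL.
$$

\smallskip
\noindent$\bullet$ \emph{The bilinear term.} For $\ell\le z$ we have $f(\ell m)=f(m)$, and so
$$
\Sigma_3=\sum_{m\le N^2}\frac{f(m)}{1+\omega(m)}\sum_{y<\ell\le z}\ \sum_{b\in\cB}v_b(\ell m).
$$
We split the range of $\ell$ at the points $L=2^jy$ and apply Proposition \ref{bilinear} to each piece. This gives
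$$
\Sigma_3\ll\LL\sum_{j\ge0}N^2(2^jy)^{-1/4}\LL^2\ll N^2/\LL.
$$

Adding the three estimates proves Theorem \ref{large}. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let
$$
P=\varGamma^+(\cA,\cB,N)\qquad\text{and}\qquad\eta=\LL^{-(1-\delta)/2}.
$$
For $N\ge N_0(\delta)$, this value of $\eta$ is admissible in Theorem \ref{large}, and the set $\cE$ has at most $B/2$ elements. We remove these elements from $\cB$, keeping the notations $\cB$ and $B$, and the value of $P$. All the prime factors of the integers $ab+1$ are still at most $P$, and we have
\begin{equation}\label{density}
A\LL\ge N\eta^{-2},\qquad B\LL\ge\tfrac12N\eta^{-2}.
\end{equation}

We compare two evaluations of $E:=\sum_{a\in\cA}\sum_{b\in\cB}\log(ab+1)$. On the one hand,
\begin{equation}\label{lower}
E\ge B\log(A!)+A\log(B!)\ge AB\bigl(2\LL-O(\log\LL)\bigr).
\end{equation}
On the other hand, $\log n=\sum_{d\mid n}\Lambda(d)$, where $\Lambda$ is the von Mangoldt function. We write $E=E_1+E_2+E_3$, according as $d\le N$, or $d>N$ is a power of a prime $p\le N$, or $d$ is a power of a prime $p>N$.

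\subsection{The small primes}
Let $r_{\cA}(d,h)$ be the number of $a\in\cA$ with $a\equiv h\bmod d$. Then
$$
\sum_{d\le N}\Lambda(d)\sum_{h\bmod d}r_{\cA}(d,h)^2=\sum_{a,a'\in\cA}\ \sum_{\substack{d\le N\\ d\mid a-a'}}\Lambda(d)\le A^2\LL+O(AN),
$$
and the same holds for $\cB$. By the Cauchy--Schwarz inequality and \eqref{density},
\begin{equation}\label{E1}
E_1=\sum_{d\le N}\Lambda(d)\sum_{\substack{h\bmod d\\ (h,d)=1}}r_{\cA}(d,h)\,r_{\cB}(d,-\overline h)\le AB\LL\bigl(1+O(\eta^2)\bigr).
\end{equation}
If $d>N$, each $b$ gives at most one $a$ with $d\mid ab+1$. Therefore
\begin{equation}\label{E2}
E_2\le B\sum_{p\le N}\log(N^2+1)\ll BN\ll\eta^2AB\LL.
\end{equation}

\subsection{Use of Theorem \ref{large}}
The square of a prime $p>N$ exceeds $N^2+1$. So \eqref{lower}, \eqref{E1} and \eqref{E2} give
$$
\sum_{a\in\cA}\sum_{b\in\cB}f(ab+1)=E_3\ge AB\LL\bigl(1-O(\eta\log\LL)\bigr).
$$
In particular $P>N$ for $N\ge N_0(\delta)$. If $P>N^{2-2\eta\log\LL}$, the conclusion of Theorem \ref{main} holds with any $c_0\ge2$, since $A\le N$. Otherwise we extend the sum to all $a\le N$, by positivity, and apply Theorem \ref{large}. Dividing by $BN$ and noting that $N/(B\LL)\ll1$, we get
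$$
\frac AN\,\LL\,\bigl(1-O(\eta\log\LL)\bigr)\le\log\frac PN+O\Bigl(\frac{\log\LL}\eta\Bigr).
$$
Finally $\eta^{-1}\le\eta A\LL/N$ by \eqref{density}, and we conclude that
$$
\log\frac PN\ge\frac AN\,\bigl(1-O(\eta\log\LL)\bigr)\log N.
$$
This is Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BeCh} S. Bettin and V. Chandee, \emph{Trilinear forms with Kloosterman fractions}, Adv. Math. \textbf{328} (2018), 1234--1262.

\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, \emph{Primes in arithmetic progressions to large moduli. II}, Math. Ann. \textbf{277} (1987), 361--393.

\bibitem{Dr} S. Drappeau, \emph{Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method}, Proc. London Math. Soc. \textbf{114} (2017), 684--732.

\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{Bilinear forms with Kloosterman fractions}, Invent. Math. \textbf{128} (1997), 23--43.

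\bibitem{Fo} \'E. Fouvry, \emph{On the greatest prime factor of $ab+1$}, arXiv:1311.1161 (2013).

\bibitem{FoIw} \'E. Fouvry and H. Iwaniec, \emph{On a theorem of Bombieri--Vinogradov type}, Mathematika \textbf{27} (1980), 135--152.

\bibitem{FoRa} \'E. Fouvry and M. Radziwi\l\l, \emph{Level of distribution of unbalanced convolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 537--568.

\bibitem{GrSh} A. Granville and X. Shao, \emph{Bombieri--Vinogradov for multiplicative functions, and beyond the $x^{1/2}$-barrier}, Adv. Math. \textbf{350} (2019), 304--358.

\bibitem{Gr} B. Green, \emph{A note on multiplicative functions on progressions to large moduli}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 63--77.

\bibitem{HaRi} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Hu} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815 (2026).

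\bibitem{IwKo} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. \textbf{47} (1986), 223--225.

\bibitem{Ma} K. Matom\"aki, \emph{On the greatest prime factor of $ab+1$}, Acta Math. Hungar. \textbf{124} (2009), 115--123.

\bibitem{OA} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{SaSt} A. S\'ark\"ozy and C. L. Stewart, \emph{On prime factors of integers of the form $ab+1$}, Publ. Math. Debrecen \textbf{56} (2000), 559--573.

\bibitem{St} C. L. Stewart, \emph{On prime factors of integers which are sums or shifted products}, in: Anatomy of Integers, CRM Proc. Lecture Notes \textbf{46}, Amer. Math. Soc., 2008, 275--287.

\end{thebibliography}

\end{document}
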